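\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{cor}[thrm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thrm]{Definition}
\newtheorem{remark}[thrm]{Remark}
\numberwithin{equation}{section}

\newcommand{\K}{\mathrm{K}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\rk}{cr}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title[Complexity rank and real rank zero]{On the complexity rank of C*-algebras of real rank zero}
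\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, the existence and uniqueness method for C*-algebras of real rank zero is applied to the complexity rank of Willett and Yu. We show that a unital classifiable C*-algebra has finite complexity if and only if it has real rank zero. The rank is then zero for AF algebras, two if $\K_1$ has torsion, and one in all other cases. This answers a question of Jaime and Willett. We also show that, for non-simple algebras, every natural number and the ordinal $\omega$ occur as complexity ranks.
\end{abstract}

\maketitle

\section{Introduction}

The complexity rank of a C*-algebra was introduced by Willett and Yu (\cite{WY}), following the theory of decomposition complexity for metric spaces and groupoids (see \cite{GWY}). (Rank zero means local finite dimensionality. Rank at most $n$ means that the algebra can be cut into two approximate ideals which, together with their intersection, have rank at most $n-1$. The definition continues through the ordinals, and an algebra which receives an ordinal in this way is said to have finite complexity.) Its interest comes from the universal coefficient theorem (UCT). It is proved in \cite{WY} that a separable C*-algebra of finite complexity satisfies the UCT, and that the UCT problem for nuclear C*-algebras is equivalent to a question about the complexity of Kirchberg algebras.

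Jaime and Willett (\cite{JW}) computed the rank of every unital Kirchberg algebra satisfying the UCT: it is one if $\K_1$ is torsion free, and two otherwise. Among the questions closing their paper, they ask for the rank of the classifiable AH and ASH algebras of real rank zero, and they ask which ordinals can occur, the only values known being $0$, $1$ and $2$. Two recent papers concern rank one. An and Liu (\cite{AL}) show that it implies real rank zero, and An, Li and Liu (\cite{ALL}) treat the AT algebras of real rank zero. An AT algebra has torsion free K-groups, and so it seems natural to ask what torsion does in the stably finite case, for instance for limits of dimension drop interval algebras.

Our upper bounds use existence and uniqueness theorems, as does the classification of those limits by An, Elliott, Li and Liu (\cite{AELL}), in the tradition of \cite{Ell} and \cite{DG}. In real rank zero, a positive map of total K-theory can be lifted to a homomorphism, and a homomorphism can be exchanged, up to approximate unitary equivalence, for any other one with the same class. In \cite{AELL} these two facts feed an intertwining argument. Here we use them, in the form now available for all simple classifiable algebras, to exchange the identity map for a map whose range can visibly be cut in two.

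By a \emph{classifiable} C*-algebra we mean a unital, simple, separable, nuclear, $\cZ$-stable C*-algebra satisfying the UCT. Write $\rk(A)$ for the complexity rank of $A$ (see Definitions \ref{dec} and \ref{rank}). Our main result is the following.

\begin{thrm}\label{main}
A classifiable C*-algebra $A$ has finite complexity if and only if it has real rank zero. In that case,
$$
\rk(A)=\begin{cases}
0&\text{if $A$ is AF,}\\
1&\text{if $A$ is not AF and $\K_1(A)$ is torsion free,}\\
2&\text{if $\K_1(A)$ is not torsion free.}
\end{cases}
$$
\end{thrm}

The purely infinite case is the theorem of \cite{JW}, and we claim no novelty for the AT case. Theorem \ref{main} yields a local description of the classifiable algebras of real rank zero, in which nuclearity, $\cZ$ and the UCT do not appear.

\begin{cor}\label{char}
For a unital, simple, separable, infinite dimensional C*-algebra $A$, the following conditions are equivalent:

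$(1)$ $\rk(A)$ is a natural number;

$(2)$ $\rk(A)\leq 2$;

$(3)$ $A$ is classifiable and has real rank zero.
\end{cor}

Without simplicity there is no such bound.

\begin{thrm}\label{values}
There is a separable unital C*-algebra $R$ such that
$$
\log_2(n+1)\leq\rk(R^{\otimes n})\leq n\quad\text{for all $n$},\qquad \rk(R^{\otimes\infty})=\omega .
$$
Every natural number is the complexity rank of a tensor power of $R$.
\end{thrm}

Thus the first question of Jaime and Willett is answered for all classifiable algebras, and the second for all ordinals up to $\omega$. We do not decide whether ordinals above $\omega$ occur, nor do we compute the rank of the non-simple limits of \cite{AELL}.

Several ideas come from elsewhere. Cutting a crossed product along Rokhlin towers is the method of \cite{WY} and \cite{JW}. Obtaining towers from an approximately inner dual action is an instance of a well-known duality (see \cite{Iz}), and presenting a pair of groups as the kernel and cokernel of $1-a$, for an automorphism $a$, goes back to R{\o}rdam (\cite{Ror1}). Theorem \ref{values} combines the approximate Mayer--Vietoris construction of \cite{Wil} and \cite{WY} with the ghost lemma of homological algebra (see \cite{Rou}). Its obstruction is related to the one by which Li and Willett (\cite{LW}) showed that the uniform Roe algebra of $\Z^2$ is not of real rank zero.

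The paper is arranged as follows. Section 2 contains the definitions and the results that we quote. In Section 3, we show that finite complexity gives a tracial approximation property, which forces real rank zero for classifiable algebras. In Section 4, we study iterated boundary maps and prove Theorem \ref{values}. In Section 5, the existence theorem is used to reduce the upper bounds to certain crossed products. In Section 6, the uniqueness theorem is used to cut these crossed products, and Theorem \ref{main} is proved.

\section{Notation and preliminaries}

We write $x\in_\varepsilon C$ if $\mathrm{dist}(x,C)<\varepsilon$. For a unital C*-algebra $A$, the set of tracial states (traces, for short) is $T(A)$, and $\rho_A:\K_0(A)\to\Aff T(A)$ is the pairing. We set $A_\infty=\ell^\infty(A)/c_0(A)$. Given subalgebras $C_i\subset A$, we write $C_\infty$ for the image of $\prod_iC_i$ in $A_\infty$. Tensor products are minimal, $\cK$ denotes the compact operators, and $\cZ$ is the Jiang--Su algebra.

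\begin{definition}[\cite{WY}, \cite{JW}]\label{dec}
Let $A$ be a unital C*-algebra, $X\subset A$ a finite set, and $\varepsilon>0$. An \emph{$(X,\varepsilon)$-decomposition} consists of C*-subalgebras $C,D,E$ of $A$ containing $1_A$ and a positive contraction $h\in E$ such that

(1) $\|[h,x]\|<\varepsilon$ for all $x\in X$;

(2) $hx\in_\varepsilon C$, $(1-h)x\in_\varepsilon D$ and $h(1-h)x\in_\varepsilon E$ for all $x\in X$;

(3) $e\in_\varepsilon C$ and $e\in_\varepsilon D$ for every contraction $e\in E$.

\noindent We say that $A$ \emph{decomposes over} a class of C*-algebras if, for all $X$ and $\varepsilon$, there is such a decomposition with $C,D,E$ in the class.
\end{definition}

It is enough to consider finite subsets $X$ of a given set with dense linear span.

\begin{definition}[\cite{WY}, \cite{JW}]\label{rank}
Let $\fD_0$ be the class of unital locally finite dimensional C*-algebras. For an ordinal $\xi>0$, let $\fD_\xi$ be the class of unital C*-algebras which decompose over $\bigcup_{\eta<\xi}\fD_\eta$. If $A\in\fD_\xi$ for some $\xi$, then $A$ has \emph{finite complexity}, and the least such $\xi$ is its \emph{complexity rank} $\rk(A)$.
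\end{definition}

\begin{remark}\label{perm}
The classes $\fD_\xi$ increase with $\xi$. By induction on $\xi$, each is closed under finite direct sums and under passing to matrix algebras. Each is also local: if every finite subset of $A$ can be approximated arbitrarily well inside unital subalgebras belonging to $\fD_\xi$, then $A\in\fD_\xi$.
\end{remark}

Decompositions become exact in the sequence algebra.

\begin{lem}\label{seq}
Let $A_0\subset A$ be a separable C*-subalgebra containing $1_A$, let $X_1\subset X_2\subset\cdots$ be finite sets with dense union in $A_0$, and let $(h_i,C_i,D_i,E_i)$ be an $(X_i,1/i)$-decomposition. Then $h=(h_i)\in A_\infty$ commutes with $A_0$, and $E_\infty\subset C_\infty\cap D_\infty$. For $g\in C[0,1]$, the set $g(h)A_0$ lies in $C_\infty$ if $g(0)=0$, in $D_\infty$ if $g(1)=0$, and in $E_\infty$ if $g(0)=g(1)=0$.
\end{lem}
\begin{proof}
The first assertions are clear, as is the last one for $g(t)=t$, $1-t$ and $t(1-t)$, respectively. All three algebras contain $h$, and so the general case follows by polynomial approximation.
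\end{proof}

For $r=1$, the next lemma is in \cite{JW}, and the argument is the same.

\begin{lem}\label{nuc}
If $\rk(A)\leq r<\omega$, then $A$ has nuclear dimension at most $2^r-1$.
\end{lem}
\begin{proof}
The case $r=0$ is standard. Let $r\geq1$, and take an $(X,\varepsilon)$-decomposition over $\fD_{r-1}$. Choose $c_x\in C$ and $d_x\in D$ within $\varepsilon$ of $hx$ and $(1-h)x$, for $x\in X$. By induction, there are approximations $(F_C,\psi_C,\phi_C)$ and $(F_D,\psi_D,\phi_D)$ for these elements, each with $2^{r-1}$ colours. Extend $\psi_C$ and $\psi_D$ to completely positive contractions on $A$, and set
$$
\psi(x)=\psi_C(h^{1/2}xh^{1/2})\oplus\psi_D((1-h)^{1/2}x(1-h)^{1/2}).
$$
Then $(F_C\oplus F_D,\psi,\phi_C+\phi_D)$ has $2^r$ colours. Since $\|\phi_C\|,\|\phi_D\|\leq2^{r-1}$, its error on $X$ tends to zero with $\varepsilon$.
\end{proof}

All our decompositions will come from towers, as follows.

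\begin{lem}\label{tower}
Let $N\subset A$ be a C*-subalgebra containing $1_A$, and let $v\in A$ be a unitary with $vNv^*=N$. Let $m\geq1$. Suppose that $e_{t,i}$ $(1\leq t\leq l,\ i\in\Z/n_t\Z)$ are central projections of $N$ with sum $1$, such that $ve_{t,i}v^*=e_{t,i+1}$ and $n_t\geq2m$. Then there are subalgebras $C,D,E$ of $A$ with $1\in E\subset C\cap D$, each a finite direct sum of matrix algebras over the algebras $e_{t,0}N$, and a positive contraction $h\in E$ in the span of the $e_{t,i}$, with the following property. If $x=bv^k$ with $b\in N$ a contraction, then the four numbers
$$
\|[h,x]\|,\quad \mathrm{dist}(hx,C),\quad \mathrm{dist}((1-h)x,D),\quad \mathrm{dist}(h(1-h)x,E)
$$
are at most $|k|/m$.
\end{lem}
\begin{proof}
The projections $\sum_ie_{t,i}$ commute with $N$ and $v$, so we may treat a single tower $(e_i)$, of height $n$. For an interval $I\subset\Z$ with at most $n$ elements, set
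$$
N_I=\mathrm{span}\{e_jbv^{j-i}:\ i,j\in I,\ b\in N\}.
$$
This is a C*-algebra isomorphic to $\M_{|I|}(e_0N)$, with matrix units $e_jv^{j-i}$, and it does not change if $I$ is translated by $n$. Put
$$
C=N_{[0,n-1]},\qquad D=N_{[m,m+n-1]},\qquad E=N_{[0,m-1]}\oplus N_{[m,n-1]} .
$$
Then $1\in E\subset C\cap D$. Let $f$ be the $n$-periodic function with $f(0)=0$ and $f(m)=1$ which is linear on $[0,m]$ and on $[m,n]$, and let $h=\sum_{j=0}^{n-1}f(j)e_j$. As $f$ has slope at most $1/m$, we have $\|[h,x]\|\leq|k|/m$.

Now $hx=\sum_{j=0}^{n-1}f(j)e_jbv^k$. The $j$th term lies in $C$ unless $j-k\notin[0,n-1]$, and in that case $f(j)\leq|k|/m$. The $e_j$ are orthogonal, so the exceptional terms have a sum of norm at most $|k|/m$. The same argument applies to $D$ with $1-f$, and to $E$ with $f(1-f)$.
\end{proof}

We finish with the results to be quoted.

\begin{thrm}[\cite{WY}, \cite{JW}]\label{known}
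$(1)$ A separable unital C*-algebra of finite complexity satisfies the UCT.

$(2)$ If $\rk(A)\leq1$, then $\K_1(A)$ is torsion free.

$(3)$ A unital Kirchberg algebra satisfying the UCT has complexity rank one if its $\K_1$-group is torsion free, and two otherwise.
\end{thrm}

Write $\mathrm{KT}(A)=(\K_0(A),[1_A],\K_1(A),T(A),\rho_A)$, and let $\underline{\K}(A)$ denote total K-theory, with its Bockstein operations.

\begin{thrm}\label{class}
Let $A$ and $B$ be classifiable C*-algebras with traces.

$(1)$ $A$ has real rank zero if and only if $\rho_A$ has dense range.

$(2)$ Every morphism $\mathrm{KT}(A)\to\mathrm{KT}(B)$ is induced by a unital embedding, and every isomorphism by an isomorphism.

$(3)$ Suppose that $A$ and $B$ have real rank zero. Then unital homomorphisms $A\to B$, up to approximate unitary equivalence, correspond bijectively to pairs consisting of a morphism $\underline{\K}(A)\to\underline{\K}(B)$ preserving the class of the unit and a continuous affine map $T(B)\to T(A)$ which are compatible with the pairings.

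$(4)$ Let $H$ be a countable abelian group, $\Delta$ a metrizable Choquet simplex, and $\rho:H\to\Aff\Delta$ a homomorphism with dense range. If $\rho(g)=1$, then $(H,g,0,\Delta,\rho)$ is the invariant of a classifiable algebra. This algebra is AF if $H$ is torsion free.

$(5)$ If $A$ has real rank zero, then for each $n$ there is a sequence of unital homomorphisms $\nu_i:\M_n\oplus\M_{n+1}\to A$ such that $\|[\nu_i(y),a]\|\to0$ for all $y$ and $a$.
\end{thrm}

Part (1) is Theorem 7.2 of \cite{Ror2}. Parts (2) and (3) are contained in Theorems A and B and Corollary C of \cite{CGSTW}; the algebraic $\K_1$-group occurring there reduces to $\K_1$ when the pairing has dense range. (For the real rank zero case, see also \cite{DE} and \cite{Lin}.) Part (4) follows from \cite{Ell2}, \cite{EHS} and (2). As for (5), by \cite{EG} and (2) the algebra $A$ is a simple AH algebra with no dimension growth, and so it is approximately divisible by \cite{EGL}. The approximately central matrix algebras may be taken of arbitrarily large size (\cite{BKR}), and $\M_n\oplus\M_{n+1}$ maps unitally into $\M_k$ for all large $k$.

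\section{Tracial approximation}

In this section we show that real rank zero is necessary in Theorem \ref{main}. The point is that a cut can be made sharp in the uniform trace norm, so that errors do not accumulate in a transfinite induction.

For a unital C*-algebra $A$, set $\|a\|_2=\sup_{\tau\in T(A)}\tau(a^*a)^{1/2}$ (this is zero if there are no traces). The centre-valued trace of a finite dimensional C*-algebra is denoted by $\Tr$.

\begin{definition}\label{F}
A unital C*-algebra $A$ has \emph{property (F)} if, for every finite set $X\subset A$ of contractions and every $\varepsilon>0$, there are a finite dimensional C*-algebra $F$ and a completely positive contraction $\phi:F\to A$ such that

(a) $\|\phi(ab)-\phi(a)\phi(b)\|_2\leq\varepsilon$ for all contractions $a,b\in F$;

(b) for each $x\in X$, there is a contraction $a\in F$ with $\|x-\phi(a)\|_2\leq\varepsilon$;

(c) for each projection $q\in F$, there is $g\in\K_0(A)$ such that $|\tau(\phi(q))-\tau(g)|\leq\varepsilon$ for all $\tau\in T(A)$.
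\end{definition}

By (a), $|\tau\phi(waw^*)-\tau\phi(a)|\leq2\varepsilon$ for every contraction $a$ and unitary $w$ of $F$. Averaging over $w$, we obtain
\begin{equation}\label{avg}
|\tau\phi(\Tr a)-\tau\phi(a)|\leq2\varepsilon\|a\|,\qquad a\in F,\ \tau\in T(A).
\end{equation}

\begin{thrm}\label{tracial}
Every unital C*-algebra of finite complexity has property (F).
\end{thrm}
\begin{proof}
Locally finite dimensional algebras have property (F). By transfinite induction, it is enough to show that if $A$ decomposes over algebras with property (F), then $A$ has property (F). We may assume that $A$ has a trace. Let $X$ be given, let $A_0=C^*(X,1)$, and take $h$, $C_i$, $D_i$, $E_i$ as in Lemma \ref{seq}. We work in the quotient
$$
M=\ell^\infty(A)/\{(a_i):\|a_i\|_2\to0\}
$$
of $A_\infty$, with $\|(a_i)\|_2=\limsup_i\|a_i\|_2$. Denote the images of $C_\infty$, $D_\infty$, $E_\infty$ in $M$ by $\bar C$, $\bar D$, $\bar E$.

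(i) Traces of $A$ restrict to traces of $E_i$. Hence, given a separable set $S\subset\bar E$, property (F) provides finite dimensional algebras $F_i^E$ and maps $\phi_i^E:F_i^E\to E_i$ which satisfy (a) and (c) in $A$ with errors tending to zero, and which induce a homomorphism
$$
\phi^E:\prod_iF_i^E\to\bar E
$$
whose range contains $S$. The same holds for $\bar C$ and $\bar D$.

(ii) Apply (i) to $S=\{g(h)a:g\in C_0(0,1),\ a\in A_0\}$. Fix an integer $L\geq1$ and put $\delta=L^{-1/2}$. For $1\leq l\leq L$, let $f_l\in C[0,1]$ be $0$ on $[0,(l-1)/L]$, $1$ on $[l/L,1]$, and linear in between. The elements $(f_l-f_l^2)(h)\in S$ are positive with sum at most $1$. Lift them to positive elements $k_l\in\prod F_i^E$ with sum at most $1$. In each simple summand of each $F_i^E$, some $k_l$ has normalized trace at most $1/L$. So there are central projections $z_1,\dots,z_L$ of $\prod F_i^E$ with sum $1$ such that $k=\sum_lz_lk_l$ satisfies $\Tr k\leq1/L$ in every coordinate. Set
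$$
c=h+\sum_{l=1}^L\phi^E(z_l)\,(f_l(h)-h).
$$
The projections $\phi^E(z_l)$ are orthogonal, they commute with $S$, and their sum acts as a unit on $S$. As $f_l(h)-h\in S$, it follows that $c$ is self-adjoint and commutes with $A_0$, and that
$$
c-c^2=\sum_l\phi^E(z_l)(f_l-f_l^2)(h)=\phi^E(k).
$$
In particular, $0\leq c\leq1$, and by \eqref{avg},
\begin{equation}\label{sharp}
\|(c-c^2)^{1/2}\|_2\leq\delta .
\end{equation}
Moreover, $(c-h)A_0\subset\bar E$, and so $cA_0\subset\bar C$ and $(1-c)A_0\subset\bar D$.

(iii) Apply (i) to $cA_0$ and $(1-c)A_0$, to obtain $\phi^C$ and $\phi^D$. Lift $c$ to a positive contraction in $\prod F_i^C$, and let $p=(p_i)$ be its spectral projection for $[1/2,1]$. Since $(t-1_{[1/2,1]}(t))^2\leq t-t^2$ on $[0,1]$, the estimate \eqref{sharp} gives $\|\phi^C(p)-c\|_2\leq\delta$. Similarly, there is a projection $q=(q_i)\in\prod F_i^D$ with $\|\phi^D(q)-(1-c)\|_2\leq\delta$. Consequently,
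\begin{equation}\label{orth}
\|\phi^C(p)\phi^D(q)\|_2\leq3\delta .
\end{equation}
Represent $c$ by positive contractions $c_i\in A$, put $F_i=p_iF_i^Cp_i\oplus q_iF_i^Dq_i$, and define completely positive contractions $\phi_i:F_i\to A$ by
$$
\phi_i(a\oplus b)=c_i\phi_i^C(a)c_i+(1-c_i)\phi_i^D(b)(1-c_i).
$$
The induced map $\phi:\prod F_i\to M$ satisfies
\begin{equation}\label{near}
\|\phi(a\oplus b)-\phi^C(a)-\phi^D(b)\|_2\leq4\delta
\end{equation}
for all contractions $a\oplus b$.

By \eqref{orth} and \eqref{near}, $\phi$ is multiplicative on the unit ball to within a universal multiple of $\delta$. This holds for all sequences of contractions, and therefore $\phi_i$ satisfies (a), with a comparable error, for all large $i$. In the same way, \eqref{near} and property (c) for $\phi_i^C$ and $\phi_i^D$ give (c) for $\phi_i$. Finally, for $x\in X$, write $cx=\phi^C(a)$ and $(1-c)x=\phi^D(b)$ with $a$ and $b$ contractions. Then
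$$
\|\phi^C(pap)-cx\|_2\leq2\delta+\|c^3-c\|_2\leq4\delta,
$$
and likewise for $b$. So $\|\phi(pap\oplus qbq)-x\|_2\leq12\delta$, which gives (b). As $L$ is arbitrary, $A$ has property (F).
\end{proof}

\begin{cor}\label{rrz}
A classifiable C*-algebra with traces and of finite complexity has real rank zero.
\end{cor}
\begin{proof}
The functions $\tau\mapsto\tau(x)$, with $x\in A$ a self-adjoint contraction, generate $\Aff T(A)$ as a group. By Theorem \ref{class}(1), it suffices to approximate such a function by elements of $\rho_A(\K_0(A))$.

Fix $n\geq2$, let $\zeta=e^{2\pi i/n}$, and for contractions $y,z$ set
$$
\Omega(y,z)=|1-y^*y|^2+|1-z^*z|^2+|yz-\zeta zy|^2 .
$$
This is a positive element of norm at most $6$. It is non-zero if $y,z\in\M_m$ with $m<n$, as one sees by taking determinants. By compactness, there is $\eta>0$ such that $\Tr\Omega(y,z)\geq\eta$ for all such $m$, $y$ and $z$.

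Let $\gamma>0$. There are order zero contractions $\M_n\to\cZ\subset A$ taking the unit to an element of trace arbitrarily close to $1$. The images of the clock and shift matrices provide contractions $y,z\in A$ with $\tau(\Omega(y,z))<\gamma$ for all $\tau$. Apply Theorem \ref{tracial} to $\{1,x,y,z\}$ and a small $\varepsilon$, and let $a=a^*$, $y'$ and $z'$ in $F$ correspond to $x$, $y$ and $z$ under (b). If $\varepsilon$ is small enough, then $\tau\phi(\Omega(y',z'))<2\gamma$ for all $\tau$. Let $s$ be the sum of the units of the simple summands of $F$ of size less than $n$. Then $\eta s\leq\Tr\Omega(y',z')$, and so, by \eqref{avg},
$$
\tau\phi(s)\leq(2\gamma+12\varepsilon)/\eta .
$$
There are projections $q_+,q_-\in F$ with $|\Tr a-\Tr q_++\Tr q_-|\leq 1/n+s$. Using \eqref{avg}, (b) and (c), we find $g\in\K_0(A)$ such that
$$
|\tau(x)-\tau(g)|\leq 1/n+(2\gamma+12\varepsilon)/\eta+9\varepsilon
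$$
for all $\tau$. Choosing $n$, then $\gamma$, and then $\varepsilon$, we can make this as small as we wish.
\end{proof}

\section{Boundary maps}

In this section we obtain lower bounds for the rank from the ideal structure.

\begin{definition}
A \emph{system} is a C*-algebra $A$ together with closed ideals $I_1,\dots,I_n$. A morphism of systems is a homomorphism taking the $j$th ideal into the $j$th ideal for every $j$. A subalgebra $C\subset A$ is a system with the ideals $C\cap I_j$. For $0\leq k\leq n$, set
$$
U_k=I_1\cap\dots\cap I_k,\qquad V_k=I_{k+1}+\dots+I_n,\qquad A[k]=U_k/(U_k\cap V_k),
$$
where $U_0=A$ and $V_n=0$.
\end{definition}

Since the lattice of ideals is distributive, there are natural exact sequences
$$
0\to A[k]\to U_{k-1}/(U_{k-1}\cap V_k)\to A[k-1]\to0,\qquad 1\leq k\leq n .
$$
Denote the boundary map $\K_*(A[k-1])\to\K_{*+1}(A[k])$ by $\partial_k$. Let us say that the system has \emph{length at most $m$} if every composite of $m$ consecutive maps $\partial_k$ is zero. Suspension does not change this property.

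\begin{lem}\label{ghost}
Let $\pi:Y\to Q$ be a surjective morphism of systems which maps each distinguished ideal onto the corresponding ideal. If $Q$ and $\ker\pi$ have length at most $m$, then $Y$ has length at most $2m$.
\end{lem}
\begin{proof}
Both the map $\pi$ and intersection with $\ker\pi$ preserve finite sums and intersections of ideals. Hence each sequence
$$
0\to(\ker\pi)[k]\to Y[k]\to Q[k]\to0
$$
is exact. After $m$ boundary maps, a class in $\K_*(Y[k])$ has zero image in $\K_*(Q[k+m])$, and so comes from $(\ker\pi)[k+m]$. It is then killed by the next $m$ boundary maps.
\end{proof}

We need two standard facts. First, if $E$ and $C$ are subalgebras of $A$, with $E$ nuclear, and every contraction of $E$ is within $\varepsilon$ of $C$, then every contraction of $E\otimes\cK$ is within a universal multiple of $\varepsilon$ of $C\otimes\cK$ (\cite{Chr}, Theorem 3.1). Second, for any C*-algebras $B_i$ there is a natural isomorphism
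\begin{equation}\label{prod}
\K_*\Big(\prod(B_i\otimes\cK)\Big/\bigoplus(B_i\otimes\cK)\Big)\cong\prod\K_*(B_i)\Big/\bigoplus\K_*(B_i)
\end{equation}
(see \cite{HIT}, Section 2.7).

\begin{thrm}\label{length}
If $\rk(A)\leq r<\omega$, then every system $(A,I_1,\dots,I_n)$ has length at most $2^r$.
\end{thrm}
\begin{proof}
If $r=0$, then all subquotients of $A$ have zero $\K_1$-group, and all boundary maps vanish. Let $r\geq1$, put $m=2^{r-1}$, and let $x\in\K_*(A[k])$, where $k+2m\leq n$. By continuity of K-theory, $x$ comes from $\K_*(A_0[k])$ for some separable unital subalgebra $A_0\subset A$. Take $h$ and $C_i,D_i,E_i\in\fD_{r-1}$ as in Lemma \ref{seq}.

(i) Let $\cA=(A\otimes\cK)_\infty$, with the ideals $(I_j\otimes\cK)_\infty$, and regard $A_\infty$ as a corner of $\cA$. Let $\cC$, $\cD$ and $\cE$ be the images in $\cA$ of $\prod(C_i\otimes\cK)$, $\prod(D_i\otimes\cK)$ and $\prod(E_i\otimes\cK)$. Each $E_i$ is nuclear by Lemma \ref{nuc}, and so $\cE\subset\cC\cap\cD$.

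An element of $C_i\otimes\cK$ has the same distance from $I_j\otimes\cK$ as from $(C_i\cap I_j)\otimes\cK$. Hence the $j$th ideal of $\cC$ is the image of $\prod((C_i\cap I_j)\otimes\cK)$. Passing to sequence algebras commutes with quotients and with finite sums and intersections of ideals. Therefore
$$
\cC[k]=\prod(C_i[k]\otimes\cK)\Big/\bigoplus(C_i[k]\otimes\cK),
$$
compatibly with the extensions defining the boundary maps. By \eqref{prod} and the induction hypothesis, $\cC$ has length at most $m$, and so have $\cD$ and $\cE$. For the same reason, the map $\K_*(A[l])\to\K_*(\cA[l])$ is injective for every $l$.

(ii) Consider the following subsystem of $C_0((-1,1),\cA)$:
$$
Y=\{f:\ f(t)\in\cC\text{ for }t\leq0,\quad f(t)\in\cD\text{ for }t\geq0,\quad f(0)\in\cE\}.
$$
Evaluation at $0$ maps $Y$ onto $\cE$, and each distinguished ideal onto the corresponding one, because $e\in\cE$ lifts to $t\mapsto(1-|t|)e$. The kernel is the direct sum of the suspensions of $\cC$ and $\cD$. By Lemma \ref{ghost}, $Y$ has length at most $2m$.

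(iii) Extend functions in $C_0(0,1)$ by zero to $\mathbb{R}$. For $\lambda\in[0,1]$, define a morphism of systems
$$
\theta_\lambda:C_0(0,1)\otimes A_0\to C_0((-1,1),\cA),\qquad \theta_\lambda(g\otimes a)(t)=g(\lambda h+t)a .
$$
The function $s\mapsto g(s+t)$ vanishes at $s=0$ if $t\leq0$, and at $s=1$ if $t\geq0$. By Lemma \ref{seq}, $\theta_1$ takes values in $Y$. It is homotopic to $\theta_0$, which is the suspension of the inclusion $A_0\to\cA$, up to a homotopy equivalence of the intervals. By (ii) and naturality, $\partial_{k+2m}\cdots\partial_{k+1}(x)$ has zero image in $\K_*(\cA[k+2m])$. By (i), it is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{values}]
On $\ell^2(\Z)$, let $v$ be the bilateral shift and $p$ the projection onto $\ell^2(\mathbb{N})$. Let $N_0$ be the commutative AF algebra generated by the projections $v^kpv^{-k}$ and the diagonal operators whose period is a power of $2$. Set $R=C^*(N_0,v)$. This is a quotient of $N_0\rtimes\Z$, so it is nuclear. It has a trace, obtained by averaging diagonal entries over long intervals. It contains the rank one projection $e=p-vpv^*$, and hence $\cK$. The element $w=pvp+1-p$ is an isometry with $1-ww^*=e$.

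Let $B$ be unital and nuclear, with $\rk(B)\leq r<\omega$. Apply Lemma \ref{tower} in $R\otimes B$ to $N_0\otimes B$, the unitary $v\otimes1$, and the projections onto the residue classes modulo a large power of $2$. The algebra $e_0N_0\otimes B$ is locally a finite direct sum of copies of $B$. By Remark \ref{perm}, we obtain $\rk(R\otimes B)\leq r+1$. Thus the numbers $r_n=\rk(R^{\otimes n})$ satisfy $r_0=0$ and $r_{n+1}\leq r_n+1$.

Now let $B$ be any unital nuclear C*-algebra with a trace. Make $A=R^{\otimes n}\otimes B$ a system by letting $I_j$ be the ideal with $\cK$ in the $j$th position. Then
$$
A[k]=\cK^{\otimes k}\otimes(R/\cK)^{\otimes(n-k)}\otimes B,
$$
and $\partial_k$ comes from the extension $0\to\cK\to R\to R/\cK\to0$ in the $k$th factor. Let $[w]\in\K_1(R/\cK)$ be the class of the image of $w$. Boundary maps are compatible with external products up to sign, and so
$$
\partial_n\cdots\partial_1([w]\times\dots\times[w]\times[1_B])=\pm[e\otimes\dots\otimes e\otimes1_B].
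$$
This class is non-zero, since $B$ has a trace. By Theorem \ref{length}, if $\rk(A)\leq r<\omega$, then $2^r>n$.

With $B=\mathbb{C}$, this gives $r_n\geq\log_2(n+1)$. The sequence $(r_n)$ starts at $0$, increases by at most $1$ at each step, and is unbounded, so it takes every natural number as a value. With $B=R^{\otimes\infty}$, we see that $\rk(R^{\otimes\infty})$ is not a natural number. It is at most $\omega$ by Remark \ref{perm}.
\end{proof}

\begin{cor}
The uniform Roe algebra $C^*_u(\Z^n)$ does not belong to $\fD_r$ for any $r<\log_2(n+1)$.
\end{cor}
\begin{proof}
Let $J_j\subset C_u^*(\Z^n)$ be the ideal generated by the characteristic function of the $j$th coordinate hyperplane. Then $J_1\cap\dots\cap J_n=\cK(\ell^2(\Z^n))$. The inclusion $R^{\otimes n}\subset C^*_u(\Z^n)$ is a morphism of systems which induces an isomorphism on the last subquotient. Hence $\partial_n\cdots\partial_1\neq0$ for $C_u^*(\Z^n)$, and Theorem \ref{length} applies.
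\end{proof}

\section{Existence results}

In this section we show that a classifiable algebra of real rank zero is locally a crossed product by $\Z$. The crossed product will have more K-theory than the given algebra, and this does no harm.

Identify $\cZ$ with $(\bigotimes_{\Z}\cZ)\otimes\cZ$, and let $\beta$ be the automorphism which shifts the first tensor product and fixes the last factor. Given a classifiable algebra $B_0$ and an automorphism $\alpha_0$ of $B_0$, set
\begin{equation}\label{model}
B=B_0\otimes\cZ,\qquad \alpha=\alpha_0\otimes\beta,\qquad P=B\rtimes_\alpha\Z,
\end{equation}
and let $u\in P$ be the canonical unitary.

\begin{prop}\label{cross}
Suppose that $B_0$ has traces, that $\alpha_0$ fixes all of them, and that $\K_1(B_0)=0$. Then the following statements hold.

$(1)$ $P$ is classifiable.

$(2)$ Every trace of $P$ vanishes on $Bu^k$ for $k\neq0$, and restriction is an affine homeomorphism $T(P)\to T(B_0)$.

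$(3)$ With $a=\K_0(\alpha_0)$, we have $\K_1(P)\cong\ker(1-a)$, and the inclusion $B_0\subset P$ induces an isomorphism $\coker(1-a)\cong\K_0(P)$.
\end{prop}
\begin{proof}
Choose a unitary of trace zero in $\cZ$, and let $z_m\in B$ be its copy in position $m$ of the infinite tensor product. The sequence $(z_m)_{m\geq1}$ is asymptotically central in $B$, and $\alpha^k(z_m)=z_{m+k}$. For $k\neq0$ we have $\|z_{m+k}-z_m\|\geq\sqrt2$, so $\alpha^k$ is outer. Hence $P$ is simple, by \cite{Kis}. It is unital, separable and nuclear, it satisfies the UCT, and it has $\cZ$ as a tensor factor. This proves (1).

Let $\tau\in T(P)$, $b\in B$ and $k\neq0$, and put $y_m=z_m^*z_{m+k}$. Then
$$
\tau(bu^k)=\tau(z_m^*bu^kz_m)=\tau(y_mbu^k)+o(1)\qquad\text{as }m\to\infty .
$$
For indices more than $|k|$ apart, the $y_m$ are orthonormal with respect to the unique trace of $\cZ$. Averaging over $L$ large indices of this kind and using the Cauchy--Schwarz inequality, we get $|\tau(bu^k)|\leq\|b\|L^{-1/2}$. So $\tau(bu^k)=0$. Every trace of $B$ is the product of a trace of $B_0$ with the trace of $\cZ$, and so is $\alpha$-invariant and extends to $P$. This proves (2).

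The inclusion $B_0\subset B$ is equivariant and induces an isomorphism on K-theory. Hence (3) follows from the Pimsner--Voiculescu sequence.
\end{proof}

\begin{thrm}\label{exist}
Let $A$ be a classifiable C*-algebra of real rank zero with traces. There is a pair $(B_0,\alpha_0)$ as in Proposition \ref{cross} such that $B_0$ and $P$ have real rank zero, and every finite subset of $A$ can be approximated arbitrarily well inside unital subalgebras isomorphic to $P$. The pair can be chosen in either of the following ways:

{\rm(I)} with $B_0$ an AF algebra, provided that $\K_1(A)$ is torsion free;

{\rm(II)} with $\alpha_0=\id$, whatever $\K_1(A)$ is.
\end{thrm}
\begin{proof}
Write $G_0=\K_0(A)$, $G_1=\K_1(A)$ and $\Delta=T(A)$.

For (I), take a resolution $0\to H_1\to H_0\xrightarrow{\pi}G_0\to0$ by countable free abelian groups, and put
$$
H=H_0\oplus\Big(\bigoplus_{j\geq1}H_1\Big)\oplus G_1 .
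$$
This group is torsion free. Define $\rho:H\to\Aff\Delta$ and $d:H\to H$ by
\begin{align*}
\rho(x_0,(x_1,x_2,\dots),y)&=\rho_A(\pi(x_0)),\\
d(x_0,(x_1,x_2,\dots),y)&=(x_1,(x_2,x_3,\dots),0).
\end{align*}
Choose $g\in H_0$ with $\pi(g)=[1_A]$. As $d$ is locally nilpotent, $a=1-d$ is an automorphism of $H$. It fixes $g$, and $\rho\circ a=\rho$. Furthermore,
$$
\coker(1-a)=G_0\oplus G_1,\qquad \ker(1-a)=H_0\oplus G_1 .
$$
The map $\rho$ has dense range. By Theorem \ref{class}(4) and (2), there are a classifiable AF algebra $B_0$ with invariant $(H,g,0,\Delta,\rho)$ and an automorphism $\alpha_0$ of $B_0$ which induces $a$ and fixes all traces.

For (II), let $B_0$ be the classifiable algebra with invariant
$$
(G_0\oplus G_1,\ ([1_A],0),\ 0,\ \Delta,\ \rho_A\oplus0),
$$
and let $\alpha_0=\id$. The kernel and the cokernel of $1-a$ are now both $G_0\oplus G_1$.

In both cases, Proposition \ref{cross} gives
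$$
\mathrm{KT}(P)\cong(G_0\oplus G_1,\ ([1_A],0),\ G\oplus G_1,\ \Delta,\ \rho_A\oplus0)
$$
for some group $G$. The algebras $B_0$ and $P$ have real rank zero by Theorem \ref{class}(1), and $\mathrm{KT}(A)$ is a retract of $\mathrm{KT}(P)$. By Theorem \ref{class}(2), there are unital embeddings $\phi:A\to P$ and $\psi:P\to A$ such that $\psi\phi$ induces the identity on $\mathrm{KT}(A)$. By the five lemma, $\psi\phi$ induces an automorphism of $\underline{\K}(A)$. Theorem \ref{class}(3) therefore provides a unital endomorphism $\theta$ of $A$ such that $\psi\phi\theta$ is approximately unitarily equivalent to $\id_A$. Thus every finite subset of $A$ is approximately contained in $w\psi(P)w^*$ for a suitable unitary $w\in A$.
\end{proof}

\section{Uniqueness results and the computation of the rank}

Let $P$ be one of the algebras of Theorem \ref{exist}. We have not asked that $\alpha$ have Rokhlin towers. They will instead be supplied by the uniqueness theorem.

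For $m\geq1$, put $F=\M_{2m}\oplus\M_{2m+1}$, and let $s\in F$ be the direct sum of the two cyclic shift matrices. The diagonal matrix units $e_{t,i}$ of $F$ form two towers for conjugation by $s$. Define a unital homomorphism
$$
\sigma:P\to P\otimes F,\qquad \sigma(b)=b\otimes1\quad(b\in B),\qquad \sigma(u)=u\otimes s .
$$

\begin{lem}\label{twist}
The map $\sigma$ is approximately unitarily equivalent to the map $x\mapsto x\otimes1$.
\end{lem}
\begin{proof}
For $\lambda\in\mathbb{T}$, let $\widehat\alpha_\lambda$ be the automorphism of $P$ which fixes $B$ and takes $u$ to $\lambda u$. It is homotopic to the identity, and so acts trivially on $\underline{\K}(P)$. It fixes all traces, by Proposition \ref{cross}(2). Since $P$ has real rank zero, $\widehat\alpha_\lambda$ is approximately inner by Theorem \ref{class}(3). If $s=\sum_\lambda\lambda q_\lambda$ is the spectral decomposition of $s$, then $\sigma(x)=\sum_\lambda\widehat\alpha_\lambda(x)\otimes q_\lambda$, and the assertion follows.
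\end{proof}

\begin{thrm}\label{one}
Let $A$ be a classifiable C*-algebra of real rank zero with traces. If $\K_1(A)$ is torsion free, then $\rk(A)\leq1$.
\end{thrm}
\begin{proof}
By Remark \ref{perm}, it is enough to prove that $\rk(P)\leq1$, where $P$ is as in Theorem \ref{exist}(I). Note that $B\cong B_0$ is AF. Let $\varepsilon>0$, and let $X$ be a finite set of elements $bu^k$, with $b\in B$ a contraction. Choose $m$ so that $|k|/m<\varepsilon/2$ for all the exponents $k$ that occur.

(a) Apply Lemma \ref{tower} in $P\otimes F$ to the algebra $N=B\otimes\mathrm{span}\{e_{t,i}\}$, the unitary $v=u\otimes s$, and the projections $1\otimes e_{t,i}$. Since $\sigma(bu^k)=(b\otimes1)v^k$, we obtain a $(\sigma(X),\varepsilon/2)$-decomposition by AF algebras $E\subset C\cap D$, in which $h$ has finite spectrum.

Replace $E$ by a sufficiently large finite dimensional subalgebra containing $1$ and $h$. Its unit ball is compact, so we can then replace $C$ and $D$ by sufficiently large finite dimensional unital subalgebras. The result is still a $(\sigma(X),\varepsilon/2)$-decomposition. Conjugating by a unitary given by Lemma \ref{twist}, we obtain an $(X\otimes1,\varepsilon)$-decomposition $(h,C,D,E)$ of $P\otimes F$, with $C$, $D$ and $E$ finite dimensional.

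(b) By Theorem \ref{class}(5), there is a unital homomorphism $\mu:P\otimes F\to P_\infty$ with $\mu(x\otimes1)=x$ for $x\in P$. The restrictions of $\mu$ to $C$, $D$ and $E$ lift to sequences of unital homomorphisms $\mu_l^C$, $\mu_l^D$ and $\mu_l^E$ into $P$. The conditions of Definition \ref{dec} are strict inequalities on compact sets. Hence, for large $l$,
$$
(\mu_l^E(h),\ \mu_l^C(C),\ \mu_l^D(D),\ \mu_l^E(E))
$$
is an $(X,\varepsilon)$-decomposition of $P$ by finite dimensional algebras.
\end{proof}

Step (b) above depends on the liftability of finite dimensional algebras. For rank two, the pieces have to be constructed directly as subalgebras, and this is the reason for the choice $\alpha_0=\id$.

\begin{thrm}\label{two}
Let $A$ be a classifiable C*-algebra of real rank zero with traces. Then $\rk(A)\leq2$.
\end{thrm}
\begin{proof}
It is enough to prove that $\rk(P)\leq2$, where $P$ is as in Theorem \ref{exist}(II). Let $\varepsilon>0$, and let $X$ be a finite set of elements $(b\otimes z)u^k$, with $b\in B_0$ and $z\in\cZ$ contractions. Choose $m$ so that $|k|/m<\varepsilon/2$ for all the exponents $k$ that occur.

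(a) By Theorem \ref{class}(5), there are asymptotically central unital homomorphisms $\nu_l:F\to B_0$. Their ranges commute with $1\otimes\cZ$ and, because $\alpha_0=\id$, with $u$. So they define a unital homomorphism $\mu:P\otimes F\to P_\infty$ with $\mu(x\otimes1)=x$. Put
$$
v_l=u\,\nu_l(s),\qquad N_l=\Big(\bigoplus_{t,i}\nu_l(e_{t,i})B_0\nu_l(e_{t,i})\Big)\otimes\cZ .
$$
The unitary $v_l$ normalizes $N_l$, and the central projections $\nu_l(e_{t,i})$ of $N_l$ form two towers for $v_l$. For $x=(b\otimes z)u^k\in X$, set
$$
b_l=\sum_{t,i}\nu_l(e_{t,i})\,b\,\nu_l(e_{t,i}),\qquad x_l=(b_l\otimes z)v_l^k .
$$
Then $b_l\to b$, and so the sequence $(x_l)$ represents $\mu(\sigma(x))$.

(b) By Lemma \ref{twist}, there is a unitary $w\in P\otimes F$ such that
$$
\|x\otimes1-w\sigma(x)w^*\|<\varepsilon/4,\qquad x\in X .
$$
Lift $\mu(w)$ to a sequence of unitaries $w_l\in P$, and fix $l$ so large that $\|x-w_lx_lw_l^*\|<\varepsilon/4$ for all $x\in X$. Lemma \ref{tower}, applied to $N_l$ and $v_l$, gives an $(\{x_l:x\in X\},\varepsilon/2)$-decomposition of $P$. Its conjugate by $w_l$ is an $(X,\varepsilon)$-decomposition.

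(c) The three algebras of this decomposition are finite direct sums of matrix algebras over algebras $eB_0e\otimes\cZ$, with $e\in B_0$ a non-zero projection. Such an algebra is classifiable, has traces and real rank zero, and has zero $\K_1$-group. By Theorem \ref{one} and Remark \ref{perm}, the three algebras belong to $\fD_1$. Hence $P\in\fD_2$.
\end{proof}

We can now prove the results stated in the introduction.

\begin{proof}[Proof of Theorem \ref{main}]
If $A$ has no traces, then it is a Kirchberg algebra. It then has real rank zero and is not AF, and its rank is given by Theorem \ref{known}(3).

Suppose that $A$ has traces. If it has finite complexity, then it has real rank zero by Corollary \ref{rrz}. Conversely, suppose that it has real rank zero. Then $\rk(A)\leq2$ by Theorem \ref{two}. By Theorems \ref{one} and \ref{known}(2), $\rk(A)\leq1$ if and only if $\K_1(A)$ is torsion free. Finally, a separable C*-algebra is locally finite dimensional if and only if it is AF.
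\end{proof}

\begin{proof}[Proof of Corollary \ref{char}]
Theorem \ref{main} shows that (3) implies (2), and (2) clearly implies (1). If (1) holds, then $A$ has finite nuclear dimension by Lemma \ref{nuc}, and so it is nuclear and $\cZ$-stable by \cite{Win}. It satisfies the UCT by Theorem \ref{known}(1). Thus $A$ is classifiable, and it has real rank zero by Theorem \ref{main}.
\end{proof}

In particular, among the simple algebras classified in \cite{AELL}, rank one never occurs.

\begin{cor}
Let $A$ be a unital simple inductive limit of finite direct sums of generalized dimension drop interval algebras, and suppose that $A$ has real rank zero. Then $\rk(A)=0$ if $\K_1(A)=0$, and $\rk(A)=2$ otherwise.
\end{cor}
\begin{proof}
We may assume that $A$ is infinite dimensional. It has finite nuclear dimension, has traces, and satisfies the UCT, so it is classifiable by \cite{Win}. The group $\K_0(A)$ is torsion free and $\K_1(A)$ is a torsion group. If $\K_1(A)=0$, then $A$ is AF by Theorem \ref{class}(1), (2) and (4). Otherwise $\rk(A)=2$ by Theorem \ref{main}.
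\end{proof}

\begin{thebibliography}{99}

\bibitem{AELL} Q. An, G. A. Elliott, Z. Li and Z. Liu, \emph{On the classification of C*-algebras of real rank zero, V}, arXiv preprint, 2018.

\bibitem{ALL} Q. An, K. Li and Z. Liu, \emph{Complexity rank of AT algebras of real rank zero}, arXiv:2610.09809.

\bibitem{AL} Q. An and Z. Liu, \emph{Complexity rank one implies real rank zero}, arXiv:2608.12089.

\bibitem{BKR} B. Blackadar, A. Kumjian and M. R{\o}rdam, \emph{Approximately central matrix units and the structure of noncommutative tori}, K-Theory 6 (1992), 267--284.

\bibitem{CGSTW} J. R. Carri\'on, J. Gabe, C. Schafhauser, A. Tikuisis and S. White, \emph{Classifying $^*$-homomorphisms I: Unital simple nuclear C*-algebras}, arXiv:2307.06480.

\bibitem{Chr} E. Christensen, \emph{Near inclusions of C*-algebras}, Acta Math. 144 (1980), 249--265.

\bibitem{DE} M. Dadarlat and S. Eilers, \emph{On the classification of nuclear C*-algebras}, Proc. London Math. Soc. 85 (2002), 168--210.

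\bibitem{DG} M. Dadarlat and G. Gong, \emph{A classification result for approximately homogeneous C*-algebras of real rank zero}, Geom. Funct. Anal. 7 (1997), 646--711.

\bibitem{EHS} E. G. Effros, D. E. Handelman and C.-L. Shen, \emph{Dimension groups and their affine representations}, Amer. J. Math. 102 (1980), 385--407.

\bibitem{Ell} G. A. Elliott, \emph{On the classification of C*-algebras of real rank zero}, J. Reine Angew. Math. 443 (1993), 179--219.

\bibitem{Ell2} G. A. Elliott, \emph{An invariant for simple C*-algebras}, Canadian Mathematical Society 1945--1995, Vol. 3, 1996, 61--90.

\bibitem{EG} G. A. Elliott and G. Gong, \emph{On the classification of C*-algebras of real rank zero, II}, Ann. of Math. 144 (1996), 497--610.

\bibitem{EGL} G. A. Elliott, G. Gong and L. Li, \emph{Approximate divisibility of simple inductive limit C*-algebras}, Contemp. Math. 228 (1998), 87--97.

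\bibitem{GWY} E. Guentner, R. Willett and G. Yu, \emph{Dynamical complexity and controlled operator K-theory}, Ast\'erisque 451 (2024).

\bibitem{Iz} M. Izumi, \emph{Finite group actions on C*-algebras with the Rohlin property, I}, Duke Math. J. 122 (2004), 233--280.

\bibitem{JW} A. Jaime and R. Willett, \emph{Complexity rank for C*-algebras}, M\"unster J. Math. 17 (2024).

\bibitem{Kis} A. Kishimoto, \emph{Outer automorphisms and reduced crossed products of simple C*-algebras}, Comm. Math. Phys. 81 (1981), 429--435.

\bibitem{LW} K. Li and R. Willett, \emph{Low-dimensional properties of uniform Roe algebras}, J. London Math. Soc. 97 (2018), 98--124.

\bibitem{Lin} H. Lin, \emph{Classification of simple C*-algebras of tracial topological rank zero}, Duke Math. J. 125 (2004), 91--119.

\bibitem{Ror1} M. R{\o}rdam, \emph{Classification of certain infinite simple C*-algebras}, J. Funct. Anal. 131 (1995), 415--458.

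\bibitem{Ror2} M. R{\o}rdam, \emph{The stable and the real rank of $\cZ$-absorbing C*-algebras}, Internat. J. Math. 15 (2004), 1065--1084.

\bibitem{Rou} R. Rouquier, \emph{Dimensions of triangulated categories}, J. K-Theory 1 (2008), 193--256.

\bibitem{Wil} R. Willett, \emph{Approximate ideal structures and K-theory}, New York J. Math. 27 (2021), 1--52.

\bibitem{HIT} R. Willett and G. Yu, \emph{Higher Index Theory}, Cambridge University Press, 2020.

\bibitem{WY} R. Willett and G. Yu, \emph{The Universal Coefficient Theorem for C*-Algebras with Finite Complexity}, Mem. Eur. Math. Soc. 8, 2024.

\bibitem{Win} W. Winter, \emph{Nuclear dimension and $\cZ$-stability of pure C*-algebras}, Invent. Math. 187 (2012), 259--342.

\end{thebibliography}

\end{document}
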